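\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title{Explicit Saturating Sets via Cusp Excursions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of points in $\PG(2,q)$ is saturating if its secants cover the plane. For every prime power $q$ we write down a saturating set with at most $(1+o(1))\sqrt{2q\log_2 q}$ points. This is asymptotically smaller than the best general bound $(1+o(1))\sqrt{3q\ln q}$, which comes from random or greedy choices. For prime $q$, earlier explicit sets had order $q^{3/4}$. The construction follows a planar lattice along a diagonal orbit until it leaves the cusp. By a separate random argument we prove that saturating sets with at most $\sqrt{2q\ln q}+o(\sqrt q)$ points exist. We do not remove the logarithm: whether $O(\sqrt q)$ points always suffice remains open.
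\end{abstract}

\maketitle

\section{Introduction and motivation}

\subsection{Saturating sets}
Let $q$ be a prime power. A \emph{secant} of a set $S\subset\PG(2,q)$ is a line through two distinct points of $S$. The set $S$ is \emph{saturating} if every point of the plane lies on a secant. Write $s(q)$ for the smallest size of a saturating set.

The points of a saturating set form the columns of a parity check matrix of a linear code with codimension $3$ and covering radius at most $2$. Estimating $s(q)$ is therefore a basic case of the problem of finding short covering codes; see \cite{DGMP,DMP}. Counting the points on all secants gives $s(q)>\sqrt{2q}$. When $q$ is a square, three Baer sublines give $s(q)\le 3\sqrt q$ \cite{Ug}.

For general $q$ the good upper bounds are probabilistic. Kov\'acs \cite{Ko} proved that $s(q)=O(\sqrt{q\ln q})$. The constant was lowered by Boros, Sz\H onyi and Tichler \cite{BST}, by Bartoli, Davydov, Giulietti, Marcugini and Pambianco \cite{B1}, and then by Nagy.

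\begin{thm}[Nagy \cite{Na}]\label{nagy}
For every $q$ one has
$$s(q)\le \big\lceil\sqrt{3q\ln q}\,\big\rceil+\big\lceil(\sqrt q+1)/2\big\rceil .$$
\end{thm}

The bound of \cite{B2} has the same leading term. The number $3$ has a simple origin. A random set of $n$ points leaves about $q^2e^{-n^2/2q}$ points uncovered, and these can be treated individually once about $\sqrt q$ of them remain. Computations suggest that much smaller sets exist; see \cite[\S1]{Na}.

\begin{que}\label{qlog}
Is $s(q)=O(\sqrt q)$ for all $q$? If this is out of reach, can the leading term in Theorem~\ref{nagy} be reduced?
\end{que}

We answer the second part affirmatively. The first part is not settled here.

\subsection{Explicit constructions: the main results}
Sets described by formulas have been far larger than random ones. Several authors gave constructions of order $q^{3/4}$; they are listed in \cite[\S1]{B2}. For suitable non-prime $q$, Giulietti \cite{Gi} obtained about $3q^{2/3}$ points, with improvements for special $q$. For prime $q$ we know of no explicit construction of order smaller than $q^{3/4}$. The greedy algorithm of \cite{Na} is deterministic, but it searches through the plane and gives no description of its output.

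\begin{que}\label{qexp}
Is there, for every $q$, an explicit saturating set of size $q^{1/2+o(1)}$? Can it be as small as the sets of Theorem~\ref{nagy}?
\end{que}

Write $q=p^h$ with $p$ prime. Our sets are \emph{explicit} in two senses. They are given by formulas in terms of $p$, $h$ and an element $\theta$ with $\F_q=\F_p(\theta)$. Moreover, given a point of the plane, one can find two points of the set whose secant contains it in time polynomial in $\log q$. Our main result answers both parts of Question~\ref{qexp}.

\begin{thm}\label{main}
For every prime power $q$ there is an explicit saturating set in $\PG(2,q)$ of size at most
$$(1+o(1))\sqrt{2q\log_2 q}\qquad (q\to\infty).$$
\end{thm}

Here $\sqrt{2/\ln 2}=1.698\ldots$, while $\sqrt3=1.732\ldots$. Thus the explicit sets are eventually smaller than the random ones. The proof gives more precise bounds in two cases:
\begin{itemize}
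\item for a prime $p$, the size is at most $\sqrt{2p\log_2p}+O(\sqrt p)$;
\item for $q=p^h$ with $h\ge3$ odd, there is an explicit set of size at most $\sqrt{2(1-1/p)hq}+O(\sqrt{pq})$.
\end{itemize}
All implied constants in this paper are absolute. If explicitness is not required, the general constant can be lowered further.

\begin{thm}\label{random}
As $q\to\infty$ through all prime powers,
$$s(q)\le\sqrt{2q\ln q}+o(\sqrt q).$$
\end{thm}

In terms of codes, this lowers the covering density from $(\frac32+o(1))\ln q$ to $(1+o(1))\ln q$.

Nagy observed in \cite[\S4]{Na} that one route to a better leading term is a cheaper way of completing an almost saturating set. Both of our proofs take this route. We confine the uncovered points to a few lines through a common point of the set. Each of those lines then costs only one extra point.

Section~\ref{warm} reduces the problem to a question about sumsets. In \S\ref{lattices} we treat that question through the orbit of a lattice, which proves Theorem~\ref{main} for primes. Section~\ref{ext} gives the analogous argument for polynomials, and \S\ref{completion} combines the two. Theorem~\ref{random} is proved in \S\ref{rand}, and \S\ref{remarks} lists open questions.

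\section{Sets on two lines: a warm-up}\label{warm}

Identify $(x,y)\in\F_q^2$ with the point $(x:y:1)$. Let $O=(0:1:0)$ be the common point of the vertical lines. For $A,B,E\subset\F_q$ put
$$S(A,B,E)=\{O\}\cup\{(1:\alpha:0):\alpha\in A\}\cup\{(0:\beta:1):\beta\in B\}\cup\{(t:0:1):t\in E\}.$$
This set has at most $|A|+|B|+|E|+1$ points.

\begin{lem}\label{reduction}
Suppose that $A\neq\varnothing$ and that
\begin{equation}\label{cover}
tA+B=\F_q\qquad\text{for all }t\in\F_q\smallsetminus E.
\end{equation}
Then $S(A,B,E)$ is saturating.
\end{lem}

\begin{proof}
The line at infinity joins $O$ to any point $(1:\alpha:0)$, so it is a secant. Consider an affine point $(t,z)$. If $t\in E$, it lies on the line through $O$ and $(t:0:1)$. Otherwise write $z=t\alpha+\beta$ with $\alpha\in A$ and $\beta\in B$. Then $(t,z,1)=t(1,\alpha,0)+(0,\beta,1)$.
\end{proof}

For example, suppose that $q$ is a square and take $A=B=E=\F_{\sqrt q}$. For $t\notin E$ the elements $1,t$ form a basis of $\F_q$ over $\F_{\sqrt q}$, so \eqref{cover} holds. This recovers the classical set of $3\sqrt q$ points and proves Theorem~\ref{main} when $h$ is even.

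In a prime field the natural substitute for the subfield is an interval of length about $\sqrt p$. Two such intervals fail \eqref{cover} whenever $t$ is a fraction with sufficiently small numerator and denominator, and there are far too many such $t$ to put into $E$. We will show that a few dilates of the intervals repair nearly all of these failures.

\section{A correspondence between covering a line and orbits of lattices}\label{lattices}

In this section $p$ is an odd prime, and $U,Y$ are integers satisfying
\begin{equation}\label{UY}
1\le U,Y<p,\qquad UY\ge p.
\end{equation}
Let $I$ and $J$ be the images in $\F_p$ of $\{0,1,\dots,2U\}$ and $\{0,1,\dots,Y\}$ respectively.

For $t\in\F_p$, the integer solutions of $t\alpha+\beta\equiv z\pmod p$ form a translate of the lattice
$$\Lambda_t=\{(\alpha,\beta)\in\Z^2:t\alpha+\beta\equiv0\pmod p\}.$$
Hence $tI+J=\F_p$ if and only if every integer translate of $\Lambda_t$ meets the box $[0,2U]\times[0,Y]$. The obstruction is a short vector of $\Lambda_t$, that is, a position high in the cusp of the space of lattices. This is the classical transference principle \cite[Chapter V]{Ca}; see \cite[\S\S2, 5]{KW} for its use along diagonal orbits. We need the following version, which has a good constant. Note that $(b,-a)\in\Lambda_t$ when $t=a/b$.

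\begin{lem}\label{box}
Let $a,b$ be coprime integers with $Y/2\le|a|\le Y$ and $1\le b\le U$. Then $(a/b)I+J=\F_p$.
\end{lem}

\begin{proof}
Since $-I$ is a translate of $I$, we may assume that $a>0$. Let $w$ be an integer with
\begin{equation}\label{range}
ab\le w\le 2aU+bY-ab.
\end{equation}
The real numbers $\beta\in[0,Y]$ with $0\le (w-b\beta)/a\le 2U$ form the interval
$$\Big[\max\Big(0,\frac{w-2aU}{b}\Big),\ \min\Big(Y,\frac wb\Big)\Big].$$
Its length is the least of the four numbers
$$Y,\qquad \frac wb,\qquad \frac{2aU+bY-w}{b},\qquad\frac{2aU}{b},$$
each of which is at least $a$. As $\gcd(a,b)=1$, the interval contains an integer $\beta$ with $b\beta\equiv w\pmod a$. Therefore $w=a\alpha+b\beta$ with integers $0\le\alpha\le2U$ and $0\le\beta\le Y$.

The range \eqref{range} has length
$$2aU+bY-2ab=UY+(2a-Y)(U-b)\ge p.$$
So $aI+bJ=\F_p$. Finally, $b$ is invertible modulo $p$ because $1\le b<p$.
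\end{proof}

Now consider the sequence $\Lambda_t,\Lambda_{2t},\Lambda_{4t},\dots$, which is an orbit of the $2$-adic diagonal action. Doubling a reduced fraction $a/b$ halves $b$ if $b$ is even, and doubles $a$ otherwise. The numerator therefore cannot jump over the range in Lemma~\ref{box}. The fractions which may need $N$ or more steps to reach this range lie in the set
$$E_N=\bigcup_{v=0}^{N}\Big\{\frac{a}{2^vb}\ :\ a,b\in\Z,\quad 1\le|a|\le2^{v-N}Y,\quad 1\le b\le2^{-v}U\Big\}\subset\F_p^*.$$
Directly from the definition,
\begin{equation}\label{EN}
|E_N|\le2(N+1)2^{-N}UY,\qquad\text{and}\qquad E_N=\varnothing\ \text{ if }\ 2^N>UY.
\end{equation}

\begin{lem}\label{exit}
Let $N\ge1$ and $t\in\F_p^*\smallsetminus E_N$. Then $2^etI+J=\F_p$ for some integer $0\le e<N$.
\end{lem}

\begin{proof}
We start with Thue's pigeonhole argument. Since $(U+1)(Y+1)>p$, two of the residues $tx-y$ with $0\le x\le U$ and $0\le y\le Y$ coincide. Their difference gives a nonzero pair $(a,b)$ with $bt\equiv a\pmod p$, $|a|\le Y$ and $|b|\le U$. Both entries are nonzero, because $t\ne0$ and $U,Y<p$. After changing signs and cancelling common factors, we have
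$$t=a/b,\qquad\gcd(a,b)=1,\qquad1\le|a|\le Y,\qquad1\le b\le U.$$

If $|a|\ge Y/2$, Lemma~\ref{box} applies with $e=0$. Otherwise write $b=2^vb_1$ with $b_1$ odd, and let $j\ge1$ be the integer with $Y/2\le2^j|a|<Y$. The fraction
$$2^{v+j}t=\frac{2^ja}{b_1}$$
satisfies the hypotheses of Lemma~\ref{box}. It remains to check that $v+j<N$.

If $v\ge N$, then $b$ is a multiple of $2^N$, and $t$ belongs to the last set in the union defining $E_N$. If $v<N\le v+j$, then $|a|<2^{-j}Y\le2^{v-N}Y$ and $b_1\le2^{-v}U$, so again $t\in E_N$. Both cases are excluded by the hypothesis.
\end{proof}

Using all $N$ dilates of $I$ would be wasteful. Only the ratio of the dilations applied to $I$ and $J$ matters, so we split the exponent $e$ into baby steps and giant steps.

\begin{prop}\label{primeprop}
For positive integers $k,l$ put
$$A_k=\bigcup_{0\le j<k}2^jI,\qquad B_{k,l}=\bigcup_{0\le i<l}2^{-ki}J.$$
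Then $|A_k|\le(k+1)U+1$ and $|B_{k,l}|\le lY+1$. Moreover,
$$tA_k+B_{k,l}=\F_p\qquad\text{for all }t\in\F_p^*\smallsetminus E_{kl}.$$
\end{prop}

\begin{proof}
For $j\ge1$ and $0\le u\le U$, the element $2^ju$ already lies in $2^{j-1}I$. So each dilate of $I$ after the first adds at most $U$ elements, and $|A_k|\le2U+1+(k-1)U$. The bound for $B_{k,l}$ holds because all dilates of $J$ contain $0$.

For $t\in\F_p^*\smallsetminus E_{kl}$, take $e<kl$ from Lemma~\ref{exit}. Write $e=j+ki$ with $0\le j<k$ and $0\le i<l$. Multiplying $2^etI+J=\F_p$ by $2^{-ki}$ gives $t\cdot2^jI+2^{-ki}J=\F_p$.
\end{proof}

This already proves the size bound of Theorem~\ref{main} for prime orders.

\begin{cor}\label{primes}
Let $p$ be an odd prime, and take
$$U=Y=\lceil\sqrt p\,\rceil,\qquad k=\Big\lceil\sqrt{\tfrac12\log_2p+\log_2\log_2p}\,\Big\rceil.$$
Then $S(A_k,B_{k,k},E_{k^2}\cup\{0\})$ is a saturating set in $\PG(2,p)$ with at most $\sqrt{2p\log_2p}+O(\sqrt p)$ points.
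\end{cor}

\begin{proof}
The set is saturating by Proposition~\ref{primeprop} and Lemma~\ref{reduction}. Since $k=\sqrt{\frac12\log_2p}+O(1)$, we have
$$|A_k|+|B_{k,k}|\le(2k+1)\lceil\sqrt p\,\rceil+2=\sqrt{2p\log_2p}+O(\sqrt p).$$
Also $2^{k^2}\ge\sqrt p\,\log_2p$ and $k^2=O(\log p)$. Hence \eqref{EN} gives $|E_{k^2}|=O(\sqrt p)$.
\end{proof}

\begin{remark}
Using one configuration for each dyadic scale is an old device. It appears, for instance, in the construction of Bambah and Woods for Danzer's problem \cite{BW}. In the present setting the number of points grows only like the square root of the number of scales.
\end{remark}

\section{Extension fields and a second diagonal orbit}\label{ext}

Let $q=p^h$, where $p$ is any prime and $h=2m+1$ is odd. Fix $\theta\ne0$ with $\F_q=\F_p(\theta)$. Denote by $\cP_n$ the space of polynomials in $\F_p[T]$ of degree at most $n$. Evaluation at $\theta$ is a bijection from $\cP_{2m}$ onto $\F_q$.

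For $\beta\in\cP_m$ let $\beta_m$ be the coefficient of $T^m$. We lift a set $X\subset\F_p$ to $\F_q$ in two ways:
$$X^\flat=\{\alpha(\theta):\alpha\in\cP_m,\ \alpha(0)\in X\},\qquad X^\sharp=\{\beta(\theta):\beta\in\cP_m,\ \beta_m\in X\}.$$
Both lifts have $|X|p^m$ elements.

Multiplication by $\theta$ now takes the place of doubling. For an integer $d\ge0$ and $\tau\in\F_p^*$, let $F(d,\tau)$ be the set of all quotients
$$\frac{a(\theta)}{\theta^v\,b(\theta)},$$
where $0\le v\le\min(d,m)$ and $a,b$ are coprime polynomials such that
\begin{itemize}
\item $a$ has degree $m-d+v\ge0$ and leading coefficient $\tau$;
\item $b\in\cP_{m-v}$ and $b(0)=1$.
\end{itemize}
For each $v$ there are at most $p^{m-d+v}\cdot p^{m-v}$ pairs $(a,b)$. Consequently, for every integer $D\ge0$,
\begin{equation}\label{Fcount}
|F(d,\tau)|\le(m+1)p^{2m-d},\qquad \sum_{d\ge D}\ \sum_{\tau\in\F_p^*}|F(d,\tau)|\le(m+1)\,q\,p^{-D}.
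\end{equation}
The next lemma says that after $d$ steps the covering problem for $t\in F(d,\tau)$ becomes the covering problem for $\tau$ in the prime field.

\begin{lem}\label{lift}
Every $t\in\F_q^*$ belongs to some $F(d,\tau)$. If $t\in F(d,\tau)$, and $X,Z\subset\F_p$ satisfy $\tau X+Z=\F_p$, then
$$\theta^dt\,X^\flat+Z^\sharp=\F_q.$$
\end{lem}

\begin{proof}
The linear map $(a,c)\mapsto a(\theta)-tc(\theta)$ from $\cP_m\times\cP_m$ to $\F_q$ has a nontrivial kernel, since $2m+2>h$. Hence $t=a(\theta)/c(\theta)$ with nonzero $a,c\in\cP_m$, which we may take to be coprime. After scaling both, write $c=T^vb$ with $b(0)=1$. Then $t\in F(d,\tau)$, where $d=v+m-\deg a$ and $\tau$ is the leading coefficient of $a$.

For the second statement, take $v,a,b$ as in the definition of $F(d,\tau)$ and put $a_1=T^{d-v}a$. This polynomial has degree $m$ and leading coefficient $\tau$. It is coprime to $b$, and $\theta^dt=a_1(\theta)/b(\theta)$. Consider the linear map
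$$\cP_m\times\cP_m\to\cP_{2m},\qquad(\alpha,\beta)\mapsto a_1\alpha+b\beta.$$
If $(\alpha,\beta)$ is in its kernel, then $a_1$ divides $\beta$, so $\beta$ is a constant multiple of $a_1$. The kernel is therefore the line spanned by $(b,-a_1)$, and the map is onto by a dimension count.

Let $z\in\F_q$. Choose $w\in\cP_{2m}$ with $w(\theta)=b(\theta)z$, and solve $a_1\alpha+b\beta=w$. By hypothesis there are $x\in X$ and $y\in Z$ with
$$\tau x+y=\tau\alpha(0)+\beta_m.$$
Put $r=x-\alpha(0)$, $\alpha'=\alpha+rb$ and $\beta'=\beta-ra_1$. Then $a_1\alpha'+b\beta'=w$, while $\alpha'(0)=x$ and $\beta'_m=\beta_m-r\tau=y$. Evaluating at $\theta$ and dividing by $b(\theta)$ gives
$$z=\theta^dt\,\alpha'(\theta)+\beta'(\theta)\in\theta^dt\,X^\flat+Z^\sharp.\qedhere$$
\end{proof}

In small characteristic the trivial choice of $X$ and $Z$ is good enough.

\begin{prop}\label{smallp}
If $q=p^h$ with $h\ge3$ odd, then $\PG(2,q)$ has a saturating set of the form $S(A,B,E)$ with at most $\sqrt{2(1-1/p)hq}+O(\sqrt{pq})$ points.
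\end{prop}

\begin{proof}
Take $X=\F_p$ and $Z=\{0\}$, so that $\tau X+Z=\F_p$ for all $\tau\ne0$. Put
$$D=\Big\lceil\frac h2+\log_ph\Big\rceil,\qquad k=\Big\lceil\sqrt{D/(p-1)}\,\Big\rceil,\qquad l=\Big\lceil\sqrt{D(p-1)}\,\Big\rceil,$$
and define
$$A=\bigcup_{0\le j<k}\theta^jX^\flat,\qquad B=\bigcup_{0\le i<l}\theta^{-ki}Z^\sharp,\qquad E=\{0\}\cup\bigcup_{d\ge D}\ \bigcup_{\tau\in\F_p^*}F(d,\tau).$$
If $t\notin E$, then $t\in F(d,\tau)$ for some $d<D\le kl$. Write $d=j+ki$ with $0\le j<k$ and $0\le i<l$. Lemma~\ref{lift} gives $t\,\theta^jX^\flat+\theta^{-ki}Z^\sharp=\F_q$. So \eqref{cover} holds.

By \eqref{Fcount} we have $|E|\le1+\sqrt q$. The subspaces $\theta^{j-1}X^\flat$ and $\theta^jX^\flat$ have $p^{m+1}$ elements each. They share the $p^m$ elements $\theta^j\alpha(\theta)$ with $\alpha\in\cP_{m-1}$. Therefore
$$|A|+|B|\le p^m\big(1+k(p-1)+l\big)\le p^m\big(2\sqrt{D(p-1)}+p+1\big).$$
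The bound follows, since $p^m=\sqrt{q/p}$ and $2\sqrt D=\sqrt{2h}+O(1)$.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}\label{completion}

The case of even $h$ was treated in \S\ref{warm}, so let $h=2m+1$. We distinguish two ranges and then verify the claim about running time.

\subsection*{The range $p<h$}
Here $q<h^h$, so $h\to\infty$ as $q\to\infty$. Also
$$\frac{p}{\ln q}=\frac{p}{h\ln p}=O\Big(\frac1{\ln h}\Big).$$
The error term in Proposition~\ref{smallp} is therefore $o(\sqrt{q\log q})$. Its main term is at most $\sqrt{2q\log_2q}$, because $h\le\log_2q$.

\subsection*{The range $p\ge h$}
Here $q\le p^p$, so $p\to\infty$ as $q\to\infty$. We may assume that $p$ is large, since finitely many $q$ can be handled by taking $A=B=\{0\}$ and $E=\F_q$. Put
$$k=\big\lceil(\log_2p)^{3/4}\big\rceil,\qquad l=\Big\lceil\frac{\log_2p+2}{k}\Big\rceil,\qquad l'=\Big\lceil\frac{\frac12\log_2p+\log_2\log_2q}{k}\Big\rceil,\qquad G=ml+l'.$$
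Then
\begin{equation}\label{kG}
kG=\tfrac12\log_2q+O(hk+\log\log q)=\big(\tfrac12+o(1)\big)\log_2q.
\end{equation}
Choose
$$Y=\big\lceil\sqrt{pk/G}\,\big\rceil,\qquad U=\lceil p/Y\rceil.$$
By \eqref{kG}, the quantity $pk/G$ has order $p\sqrt{\log p}/h$. Since $1\le h\le p$, it follows that $Y\to\infty$ and $Y=o(p)$. Thus \eqref{UY} holds, $UY\le2p$, and
\begin{equation}\label{balance}
kU=(1+o(1))\sqrt{pkG},\qquad GY=(1+o(1))\sqrt{pkG}.
\end{equation}

With the sets of \S\ref{lattices} for these $U$ and $Y$, define
$$A=A_k^\flat,\qquad B=\theta^{-m}B_{k,l'}^\sharp\ \cup\bigcup_{0\le d<m}\theta^{-d}B_{k,l}^\sharp,$$
$$E=\{0\}\ \cup\bigcup_{\tau\in E_{kl'}}F(m,\tau)\ \cup\ \bigcup_{d>m}\ \bigcup_{\tau\in\F_p^*}F(d,\tau).$$

We first check \eqref{cover}. Let $t\notin E$. Then $t\in F(d,\tau)$ for some $d\le m$. Since $2^{kl}\ge4p>UY$, the set $E_{kl}$ is empty by \eqref{EN}. If $d<m$, Proposition~\ref{primeprop} gives $\tau A_k+B_{k,l}=\F_p$. Lemma~\ref{lift} then yields
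$$tA_k^\flat+\theta^{-d}B_{k,l}^\sharp=\F_q.$$
If $d=m$, then $\tau\notin E_{kl'}$, and the same argument applies with $l'$ in place of $l$. So $S(A,B,E)$ is saturating.

Next we bound $|E|$. We have $2^{kl'}\ge\sqrt p\,\log_2q$. Also $kl'=O(\log p)$, because $h\le p$. Hence \eqref{EN} gives $|E_{kl'}|=O(\sqrt p/h)$. By \eqref{Fcount},
$$|E|\le1+(m+1)p^m|E_{kl'}|+(m+1)p^m=O(\sqrt q)+O\big(h\sqrt{q/p}\big)=O(\sqrt{hq}).$$
This is $o(\sqrt{q\log q})$, since $p\to\infty$.

Finally, $m+1\le G=o(GY)$. Proposition~\ref{primeprop}, \eqref{balance} and \eqref{kG} give
$$|A|+|B|\le p^m\big((k+1)U+1+GY+m+1\big)=(2+o(1))\sqrt{q\,kG}=(1+o(1))\sqrt{2q\log_2q}.$$

\subsection*{Finding a secant}
Every step above can be carried out in time polynomial in $\log q$. For even $h$ one only solves a linear system. For odd $h$ and a point $(t,z)$ with $t\neq0$, the data $d,\tau,a,b$ of Lemma~\ref{lift} come from linear algebra over $\F_p$ and one polynomial gcd.

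The fraction for $\tau$ needed in Lemma~\ref{exit} comes from the extended Euclidean algorithm applied to $p$ and $\tau$. Indeed, the first remainder not exceeding $Y$ has a cofactor of absolute value less than $p/Y\le U$. The proof of Lemma~\ref{exit} then produces the exponent $e$, or shows that $\tau$ is exceptional.

If these data place $t$ in $E$, the vertical line through $(t,z)$ is a secant. Otherwise the proofs of Lemmas~\ref{box} and~\ref{lift} express $z$ as an element of $tA+B$, by solving a linear congruence and a linear system. This completes the proof of Theorem~\ref{main}. \qed

\section{Random unions of geometric progressions}\label{rand}

We now prove Theorem~\ref{random}. As in \cite{Na}, we make a random choice and then complete it. Our random set is almost invariant under the map $(x,y)\mapsto(x,gy)$, where $g$ is a generator of $\F_q^*$. As a result only about $q^{3/2}$ points need to be tested, rather than $q^2$.

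Let $q$ be large. Put $\lambda=\ln q$ and
$$M=\big\lceil\sqrt q\,\lambda^{-2}\big\rceil,\qquad K=\big\lceil\sqrt q\,\lambda^{-3}\big\rceil,\qquad n=1+\Big\lceil M^{-1}\sqrt{2q(\lambda+4\ln\lambda)}\,\Big\rceil.$$
Note that $n=O(\lambda^{5/2})$. For $i=1,\dots,n$ in turn, choose $(\sigma_i,y_i)$ uniformly from
$$\big(\F_q\smallsetminus\{\sigma_1,\dots,\sigma_{i-1}\}\big)\times\F_q^*.$$
Define
$$C_i=\{(\sigma_i,y_ig^r):0\le r<M\},\qquad C_i^+=\{(\sigma_i,y_ig^r):0\le r<M+K\},$$
and let $S_i=\{O\}\cup C_1\cup\dots\cup C_i$.

\begin{lem}\label{miss}
Let $P=(t,z)$ with $z\ne0$. The probability that $P$ lies on no secant of $S_n$ is at most $(1+o(1))\,q^{-1}\lambda^{-4}$, uniformly in $P$.
\end{lem}

\begin{proof}
Let $0\le i<n$. Fix the first $i$ choices, and suppose that $P$ lies on no secant of $S_i$. Since $O\in S_i$, none of $\sigma_1,\dots,\sigma_i$ equals $t$. The lines joining $P$ to the $iM$ affine points of $S_i$ are distinct and not vertical. Let $R\subset\F_q$ be the set of their slopes, and put $\mu_i=M|R|/q=iM^2/q$.

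For $\sigma\ne t$, the line from $P$ to $(\sigma,yg^r)$ has slope $\alpha g^r+\beta$, where
$$\alpha=\frac y{\sigma-t},\qquad\beta=\frac{-z}{\sigma-t}.$$
The map $(\sigma,y)\mapsto(\alpha,\beta)$ is a bijection from $(\F_q\smallsetminus\{t\})\times\F_q^*$ onto $(\F_q^*)^2$.

For each $r$, exactly $q|R|$ pairs $(\alpha,\beta)\in\F_q^2$ satisfy $\alpha g^r+\beta\in R$. For two distinct values of $r$ in $[0,M)$, exactly $|R|^2$ pairs satisfy both conditions. By inclusion and exclusion, at least
$$Mq|R|-\binom M2|R|^2\ge q^2\big(\mu_i-\tfrac12\mu_i^2\big)$$
pairs satisfy the condition for some $0\le r<M$.

Discard the pairs with $\alpha\beta=0$, of which there are at most $2q$. Discard also those with $\sigma\in\{\sigma_1,\dots,\sigma_i\}$, of which there are at most $iq$. Each remaining pair corresponds to an admissible choice of $(\sigma_{i+1},y_{i+1})$ for which $P$ lies on a secant of $S_{i+1}$. There are at most $q^2$ admissible choices in all. Hence the conditional probability that $P$ remains uncovered is at most
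$$1-\mu_i+\tfrac12\mu_i^2+\frac{i+2}{q}\le\exp\Big(-\mu_i+\tfrac12\mu_i^2+\frac{i+2}q\Big).$$

Multiply these bounds over $0\le i<n$. Since $\mu_i=O(\lambda^{-3/2})$, the last two terms in the exponent sum to $o(1)$. The first term contributes
$$\sum_{i=0}^{n-1}\mu_i=\frac{n(n-1)M^2}{2q}\ge\lambda+4\ln\lambda,$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
Call $(t,g^{Kj})$ a \emph{test point} if $t\in\F_q$ and $0\le j<\lceil(q-1)/K\rceil$. There are at most $2q^{3/2}\lambda^3$ test points. By Lemma~\ref{miss}, the expected number of them lying on no secant of $S_n$ is $O(\sqrt q/\lambda)$. Fix an outcome that attains this bound, and let $E$ be the set of first coordinates of the uncovered test points. Put
$$S=\{O,(1:0:0)\}\ \cup\ \bigcup_{i=1}^nC_i^+\ \cup\ \big\{(t,0):t\in E\cup\{0\}\big\}.$$

The line at infinity, the line $y=0$ and the lines $x=t$ with $t\in E$ are secants of $S$. Every point outside these lines has the form $(t,g^{Kj+r})$, where $t\notin E$, $0\le r<K$ and $(t,g^{Kj})$ is a test point. That test point lies on a secant of $S_n$. The collineation $(x,y)\mapsto(x,g^ry)$ fixes $O$ and maps each $C_i$ into $C_i^+$. It therefore carries this secant to a secant of $S$ through $(t,g^{Kj+r})$. So $S$ is saturating.

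Finally, $nM=\sqrt{2q\lambda}+o(\sqrt q)$ and $nK=O(\sqrt{q/\lambda})$. Hence
$$|S|\le n(M+K)+|E|+3=\sqrt{2q\ln q}+o(\sqrt q).\qedhere$$
\end{proof}

\section{Concluding remarks and open questions}\label{remarks}

\subsection{The logarithm}
In \S\ref{lattices} each further step along the orbit roughly halves our bound for the exceptional set. About $\frac12\log_2p$ steps are needed to bring it down to $\sqrt p$, and this is the source of the logarithm. By Lemma~\ref{reduction}, a positive answer to the following question would settle Question~\ref{qlog} for primes.

\begin{que}
Are there sets $A,B\subset\F_p$ of size $O(\sqrt p)$ such that $tA+B=\F_p$ for all but $O(\sqrt p)$ values of $t$?
\end{que}

We do not know whether even $o(\sqrt{p\log p})$ is possible. In extension fields each step gains a factor of $p$ rather than $2$. For this reason Proposition~\ref{smallp} gives $s(p^h)=o(\sqrt{q\log q})$ when $p\to\infty$ and $p\le h$.

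\subsection{The constants}
For primes, the leading term in Corollary~\ref{primes} is only about two percent below that of Theorem~\ref{nagy}. Because of the term $O(\sqrt p)$, the explicit bound is the smaller one only for very large $p$. The margin is wider in fixed characteristic. For $q=2^h$ with $h$ odd, Proposition~\ref{smallp} gives $\sqrt{q\log_2q}+O(\sqrt q)$, whose leading term is about $1.21\sqrt{q\ln q}$. Is there an explicit construction for primes that matches Theorem~\ref{random}?

\subsection{Other planes and complete arcs}
Theorem~\ref{nagy} holds in every projective plane of order $q$. Our arguments use the field structure and give no improvement in that generality. Our sets also contain many collinear points, so they give no bound for complete arcs, which are the saturating sets with no three points on a line. Can the uncovered points of a small arc be confined to few lines in a similar way?

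\end{document}
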